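\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\co}{co}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dtr}{\mathrm{d}_{\mathrm{tr}}}
\newcommand{\lecp}{\le_{\mathrm{cp}}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

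\title[Relaxation and mixing for QMS]{Relaxation and mixing times of non-reversible\\ quantum Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider quantum Markov semigroups with an arbitrary Hamiltonian and arbitrary self-adjoint jump operators. We prove that the trace distance from equilibrium at time $t$ is at most $Ae^{-t/\tau}$, where $\tau$ is the relaxation time in Hilbert-Schmidt norm and $A$ depends only on the dimension of the Lie algebra generated by these operators. In particular, $A$ depends neither on the Hilbert space nor on the coupling constants. No reversibility, ergodicity, or ellipticity is assumed. The same bound holds in diamond norm, in the completely positive order, and for the contraction of the relative entropy. For a semisimple Lie algebra, the worst mixing time over all representations is determined, up to a constant, by the spectral gap in one fixed representation.
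\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{s:1}

A quantum system with Hamiltonian $h$, coupled to white noise through the observables $\ell_j$, evolves according to the \emph{quantum Markov semigroup} (QMS) $P_t=e^{tL}$ with Lindblad generator
\begin{equation}\label{lind}
 La=i[h,a]-\sum_j[\ell_j,[\ell_j,a]] .
\end{equation}
Here $h$ and $\ell_j$ are self-adjoint operators on a finite dimensional Hilbert space $V$. The same generator describes the continuous measurement of the $\ell_j$. The case $h=0$ gives all the QMS that are reversible with respect to the trace.

Two time scales describe the approach to equilibrium. The \emph{relaxation time} $\tau$ is defined by the decay of the Hilbert-Schmidt norm. It is the quantity accessible to spectral theory and to hypocoercivity, see e.g.\ \cite{FLT}, and for $h=0$ it is the inverse of the spectral gap. The \emph{mixing time} is defined by the trace distance, and it is the one with an operational meaning. The general comparison between them, by means of the $\chi^2$-divergence \cite{TKRWV}, loses a factor $\log\dim V$. A similar factor appears in the comparison between the spectral gap and the rate of entropy decay \cite{GJLL}. We ask when this loss can be avoided.

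Bertini, De Sole, and Posta \cite[Thm.4.1]{BDP} found a family without loss. If $h=0$, the $\ell_j$ are an orthonormal basis of a semisimple Lie algebra, and $V$ is an irreducible module, then the trace distance from equilibrium is at most $Ae^{-\gap(-L)t}$, with $A$ independent of $V$. Their proof rests on the fact that $-L$ is the Casimir element, whose eigenspaces are submodules. Other generators can be treated by transference from a diffusion on a compact group \cite{BJLRS,GJL,GJLL}. This also gives bounds uniform in $V$, but their constants depend on the chosen diffusion and the rate is that of the group rather than that of $L$. In the presence of a Hamiltonian even the dependence on the coupling constants is delicate, since stronger noise may slow down the convergence; see \cite{LaR} for this Zeno effect in the context of entropy decay.

We show that the phenomenon found in \cite{BDP} holds for every generator \eqref{lind}. The only relevant parameter is the dimension $d$ of the real Lie algebra generated by $ih$ and the $i\ell_j$. If the semigroup is ergodic and $\sigma$ is the normalized trace, we prove that for all states $\rho$ and all $t\ge0$
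\begin{equation*}
 \dtr(\rho P_t,\sigma)\le A(d)\,e^{-t/\tau},
 \qquad
 \Ent(\rho P_t|\sigma)\le A(d)\,e^{-t/\tau}\Ent(\rho|\sigma).
\end{equation*}
These bounds extend to non-ergodic semigroups and to states entangled with a reference system. For $h=0$ we also deduce that the complete modified log-Sobolev constant is at least a constant $c(d)$ times the spectral gap. A second theorem provides a rate that is uniform in $V$. It implies the corresponding result for invariant diffusions with drift on compact semisimple groups.

The main difficulty is that, for $h\ne0$, no evident metric describes the spreading of the underlying diffusion. In the Zeno regime, for instance, the reachable sets of the associated control system are much too large. We work instead with the sets swept by typical trajectories, of which we know only that they are connected. In Section~\ref{s:3} we prove a quantitative form of Yamabe's theorem on path connected subgroups \cite{Ya}, and deduce a Cayley-Hamilton type statement for the conjugates of a connected set. In Section~\ref{s:4} we combine it with a martingale estimate to obtain the key inequality
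\begin{equation*}
 \id-P_{2t}^\dagger P_{2t}\le C(d)\,\big(\id-P_t^\dagger P_t\big),
\end{equation*}
a hypoelliptic estimate that is uniform in the generator. In Section~\ref{s:5} we turn it into an operator valued Nash inequality. This step uses an auxiliary covering bound for connected sets. For metric balls such a bound is the uniform doubling property, which Eldredge, Gordina, and Saloff-Coste conjectured for compact groups and proved for $\mathrm{SU}(2)$ and some other groups \cite{EGS1,EGS2,EGS3}. Our sets are not balls, and Appendix~\ref{app} contains a complete proof of the version that we need.

The constant $A(d)$ given by the proof is very large and we do not estimate it. Jump operators that are not self-adjoint are not covered.

\section{Relaxation and mixing for quantum Markov semigroups}
\label{s:2}

In this section we fix the notation, state the results, and illustrate them on a single spin.

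\subsection*{Lindblad generators and their Lie algebras}

Let $\mc A=\End(V)$. We denote by $\|\cdot\|$, $\|\cdot\|_2$, and $\|\cdot\|_1$ the operator, Hilbert-Schmidt, and trace norms, the trace being unnormalized. For a linear map $\Phi$ on $\mc A$, $\Phi^\dagger$ is its Hilbert-Schmidt adjoint. Its completely bounded norm $\|\Phi\|_{\mathrm{cb}}$ is the diamond norm of $\Phi^\dagger$. We write $\Phi\lecp\Psi$ if $\Psi-\Phi$ is completely positive. States are identified with density matrices, $\rho\Phi$ is the functional $a\mapsto\rho(\Phi a)$, and
\begin{equation*}
 \dtr(\rho,\sigma)=\tfrac12\|\rho-\sigma\|_1,\qquad
 \Ent(\rho|\sigma)=\tr\rho(\log\rho-\log\sigma).
\end{equation*}

Let $L$ be as in \eqref{lind}, with the $\ell_j$ not all scalar. Let $\mf g\subset\mf u(V)$ be the real Lie algebra generated by $ih$ and the $i\ell_j$. Let $\mf g_0$ be the Lie algebra generated by $\ad_{ih}^k(i\ell_j)$, $k\ge0$. It is an ideal of $\mf g$ of codimension at most one. Its commutant $\mc N\subset\mc A$ is the \emph{decoherence-free algebra}, and we denote by $E$ the trace preserving conditional expectation onto $\mc N$. The semigroup is ergodic when $\mc N=\bb C\ind$; then $\rho P_tE$ is the normalized trace for every $\rho$.

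The simply connected group with Lie algebra $\mf g$ has the form $G=G_c\times\bb R^b$, with $G_c$ compact and semisimple. It acts on $\mc A$ by unitary conjugation, written $g\cdot x$. The kernel $G_0$ of the homomorphism $G\to\mf g/\mf g_0$ is connected and unimodular, and its fixed point algebra is $\mc N$. Set $X_0=ih$ and $X_j=i\ell_j$. Given independent Brownian motions $B^j$, let $g_t$ be the diffusion on $G$ defined by the Stratonovich equation
\begin{equation}\label{sde}
 dg_t=\Big(X_0\,dt+\sqrt2\sum_{j\ge1}X_j\circ dB^j_t\Big)g_t,\qquad g_0=1 .
\end{equation}
By It\^o's formula $P_tx=\bb E(g_t\cdot x)$, cf.\ \cite{KM}. Almost surely $g_t\in e^{tX_0}G_0$ for all $t$. Hence, with $\alpha_t(x)=e^{ith}xe^{-ith}$,
\begin{equation}\label{bimod}
 P_tE=EP_t=\alpha_tE,\qquad
 P_t(wxw')=\alpha_t(w)\,P_t(x)\,\alpha_t(w'),\quad w,w'\in\mc N .
\end{equation}

\subsection*{Relaxation time and mixing time}

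Let $\vartheta(t)$ be the norm of $P_t(\id-E)$ as an operator on $(\mc A,\|\cdot\|_2)$. We define
\begin{equation*}
\begin{split}
 \tau&:=\inf\big\{t>0\colon\vartheta(t)\le e^{-1}\big\},\\
 t_{\mathrm{mix}}(\epsilon)&:=\inf\Big\{t>0\colon\sup_\rho\dtr(\rho P_t,\rho P_tE)\le\epsilon\Big\}.
\end{split}
\end{equation*}
If $\|P_tx\|_2=\|x\|_2$ for some $t>0$, then $P_sx$ commutes with all the $\ell_j$ for $s\le t$. Thus $P_sx=\alpha_sx$ and $x\in\mc N$. It follows that $\tau\in(0,\infty)$, and by submultiplicativity $\vartheta(t)\le e^{1-t/\tau}$. If $h=0$ then $1/\tau=\gap(-L)$, the smallest non-zero eigenvalue of $-L$.

\begin{theorem}\label{t:main}
For each $d$ there exist $A,\nu<\infty$ such that the following holds for every $V$ and every generator \eqref{lind} with $\dim\mf g\le d$. For $t\ge0$,
\begin{equation}\label{m1}
 \|P_t(\id-E)\|_{\mathrm{cb}}\le A\,e^{-t/\tau},\qquad
 \|P_{t+\tau}(\id-E)\|_{\mathrm{cb}}\le A\,\vartheta(t).
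\end{equation}
For $0<t\le\tau$,
\begin{equation}\label{m2}
 P_t\lecp A\,(\tau/t)^\nu\,P_tE .
\end{equation}
For $t\ge\tau$,
\begin{equation}\label{m3}
 \big(1-Ae^{-t/\tau}\big)P_tE\lecp P_t\lecp\big(1+Ae^{-t/\tau}\big)P_tE .
\end{equation}
\end{theorem}

We always take $A\ge e$. Some dependence on $d$ is necessary: for $d$ independent dephasing qubits, $\tau$ does not depend on $d$ while the mixing time grows as $\log d$.

\begin{corollary}\label{c:main}
Under the assumptions of Theorem~\ref{t:main}, for $\epsilon\in(0,1/15]$
\begin{equation}\label{mix}
 \tau\le t_{\mathrm{mix}}(\epsilon)\le\tau\log(A/\epsilon).
\end{equation}
Moreover, for all states $\rho$ and $t\ge0$,
\begin{equation}\label{ent}
 \Ent(\rho P_t|\rho P_tE)\le A\,e^{-t/\tau}\Ent(\rho|\rho E).
\end{equation}
If $h=0$ we also have
\begin{equation}\label{mlsi}
 \Ent(\rho P_t|\rho E)\le\exp\Big\{-\frac{\gap(-L)}{\log(10A)}\,t\Big\}\Ent(\rho|\rho E).
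\end{equation}
\end{corollary}

The semigroup $P_t\otimes\id$ on $\End(V\otimes\bb C^k)$ is again of the form \eqref{lind}, with the same $\mf g$ and $\tau$. The corollary therefore holds for it as well. In particular, \eqref{mlsi} is a complete modified log-Sobolev inequality.

\subsection*{A rate independent of the representation}

For the Casimir element, the spectral gap is bounded from below uniformly in $V$ \cite{BDP}. For a general generator the uniform rate can be read off the eigenvalues of one matrix of fixed size.

\begin{theorem}\label{t:gap}
Let $G$ be a compact connected semisimple Lie group. There exist a constant $C$ and a finite dimensional unitary representation $W$ of $G$, without non-zero invariant vectors, with the following property. Given $X_0,X_1,\ldots\in\Lie(G)$, finite in number, let $\gamma$ be the smallest real part of an eigenvalue of $-X_0-\sum_{j\ge1}X_j^2$ on $W$. Assume $\gamma>0$.
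\begin{itemize}
\item[(i)] For every non-trivial unitary representation $(\pi,V)$, the generator \eqref{lind} with $ih=\pi(X_0)$ and $i\ell_j=\pi(X_j)$ satisfies $\tau\le C/\gamma$, and $\mc N$ is the commutant of $\pi(G)$. For $V=\bb C\oplus W$ we have $\tau\ge1/\gamma$.
\item[(ii)] For $t\ge C/\gamma$, the diffusion \eqref{sde} on $G$ has a density $p_t$ with respect to the Haar probability, and $\|p_t-1\|_\infty\le Ce^{-\gamma t/C}$.
\end{itemize}
\end{theorem}

\subsection*{An example}

Let $J_x,J_y,J_z$ be the spin operators of integer spin $n\ge1$. Take $h=\omega J_x$ and the single jump operator $\sqrt\kappa J_z$, with $\omega,\kappa>0$. On the representation of integer spin $l\ge1$, the matrix $\kappa J_z^2-i\omega J_x$ has no imaginary eigenvalue. By perturbation theory, the smallest real part of its eigenvalues is asymptotic to $\kappa l/2$ as $\kappa/\omega\to0$, and to $l(l+1)\omega^2/(2\kappa)$ as $\kappa/\omega\to\infty$. For fixed $l$ it is thus comparable to $\kappa\omega^2/(\kappa^2+\omega^2)$. The representation $l=1$ occurs in $\mc A$. Theorem~\ref{t:gap} for $G=\mathrm{SO}(3)$ and \eqref{mix} then give
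\begin{equation*}
 c\,\Big(\frac1\kappa+\frac\kappa{\omega^2}\Big)\le t_{\mathrm{mix}}(1/15)\le C\,\Big(\frac1\kappa+\frac\kappa{\omega^2}\Big),
\end{equation*}
with $c,C>0$ independent of $n$, $\omega$, and $\kappa$. The term $\kappa/\omega^2$ is the Zeno effect.

For spin $1/2$ and $\kappa=2\omega$, the slowest non-zero eigenvalue of $L$ has a Jordan block. Hence $1/\tau$ cannot be replaced in \eqref{m1} by the gap in the eigenvalues of $L$.

\section{Connected subsets of the unitary group}
\label{s:3}

We call a subset $S$ of a Lie group \emph{admissible} if it is relatively compact, path connected, contains $1$, and satisfies $S^{-1}=S$. The set of products of $r$ elements of $S$ is denoted by $S^r$. We need two facts on such sets.

\begin{proposition}\label{p:conj}
There exist integers $N,K$, depending only on $n$, such that for every admissible $S\subset\mathrm U(n)$ and every $q\in\mathrm U(n)$, the set $T=\bigcup_{0\le j<N}q^{-j}Sq^j$ satisfies $q^{-1}Tq\subset T^K$.
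\end{proposition}

\begin{proposition}\label{p:cover}
There exist integers $N,K$, depending only on $n$, such that for every admissible $S\subset\mathrm U(n)$, the set $S^{2N}$ is covered by $K$ translates $gS^N$ with $g\in S^{2N}$.
\end{proposition}

The first is proved in this section, the second in Appendix~\ref{app}. Both hold also for the groups $G=G_c\times\bb R^b$ of Section~\ref{s:2}, with constants depending only on $d$. Indeed, there are finitely many possibilities for $G_c$. Hence there is $n=n(d)$ such that $G_c\times(\bb R/R\bb Z)^b$ embeds in $\mathrm U(n)$ for every $R>0$. Given $S$ and $q$, we choose $R$ so large that the resulting homomorphism $G\to\mathrm U(n)$ is injective on the bounded sets $q^{-1}Tq\cup T^K$ and $S^{3N}$.

In this section and in the Appendix, $C$ and $O(\cdot)$ refer to constants depending only on $n$. We set $\mf u=\mf u(n)$, $(g,b)=gbg^{-1}b^{-1}$, and $U_\delta=\{g\in\mathrm U(n)\colon\|g-1\|\le\delta\}$. If $b\in U_\delta$ then $(g,b)\in U_{2\delta}$ for all $g$. On $U_1$ the principal logarithm satisfies $\|\log g\|\le2\|g-1\|$. For a bounded subset $Y$ of a real vector space, $\co Y$ is the closed convex hull of $Y\cup(-Y)$.

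\subsection*{Trace identities}

We use the following classical identity \cite{Pr,Ra}. There is $k=k(n)$ such that the product $M_1\cdots M_k$ of any $k$ linear operators on $\mf u$ is a linear combination, with fixed coefficients, of terms
\begin{equation}\label{trid}
 \tr(w_1)\cdots\tr(w_r)\,w_0,\qquad r\ge1 .
\end{equation}
Here $w_0,\ldots,w_r$ are words in which, altogether, each $M_i$ occurs exactly once, and only $w_0$ may be empty. It follows from the polarized Cayley-Hamilton identity and the Nagata-Higman theorem. This $k$ is fixed from now on.

\begin{lemma}\label{l:inv}
Let $1\in X\subset\mathrm U(n)$, let $Y\subset\mf u$ be bounded, and set $D=\co\{\Ad_fy\colon f\in X^k,\ y\in Y\}$. Then $\Ad_gD\subset CD$ for every $g\in X$.
\end{lemma}

\begin{proof}
The operators $\Ad_g$, $g\in\mathrm U(n)$, have trace at most $n^2$ in modulus. By \eqref{trid}, for $f\in X^k$ the operator $\Ad_f$ is a combination, with bounded coefficients, of operators $\Ad_{f'}$ with $f'\in X^{k-1}$. It remains to note that $gf'\in X^k$.
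\end{proof}

\subsection*{A quantitative Yamabe theorem}

The use of Brouwer's theorem in the next proof goes back to Goto \cite{Go}. The point here is that $N_0$ does not depend on the set, however thin it is.

\begin{lemma}\label{l:yam}
There exist $\delta_0>0$ and $N_0$, depending only on $n$, such that every path connected $T\subset U_{\delta_0}$ containing $1$ satisfies
\begin{equation*}
 \exp(\co\log T)\subset(T\cup T^{-1})^{N_0}.
\end{equation*}
\end{lemma}

\begin{proof}
We choose first $\eta>0$ small with $1/\eta\in\bb N$, and then $\delta_0$ with $\delta_0/\eta$ small, both depending only on $n$. Set
\begin{equation*}
 Y_j=\big\{\eta^{1-j}\ad_{x_1}\cdots\ad_{x_{j-1}}x_j\colon x_1,\ldots,x_j\in\log T\big\},\qquad
 Q=\co\bigcup_{j\ge1}Y_j .
\end{equation*}
The elements of $Q$ have operator norm at most $2\delta_0$, and $\eta^{-1}\ad_xQ\subset Q$ for $x\in\log T$. A non-empty word in the operators $\eta^{-1}\ad_x$ has trace $O(\delta_0/\eta)$. By \eqref{trid} we get $Y_j\subset\frac12Q$ for $j>k$. Comparing support functions, $Q=\co(Y_1\cup\cdots\cup Y_k)$.

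Let $|\cdot|$ be the norm with unit ball $Q$ on the span $\mf q$ of $Q$. For $v\in Y_j$, the operator $\eta^{j-1}\ad_v$ is a signed sum of $2^{j-1}$ words of length $j$ in the $\ad_{x_i}$. Hence $\mf q$ is a Lie algebra and $|[y,z]|\le2^k\eta|y||z|$. For $\eta(|y|+|z|)$ small, the Baker-Campbell-Hausdorff series then gives, in $(\mf q,|\cdot|)$,
\begin{equation}\label{bch}
\begin{split}
 \log(e^ye^z)&=y+z+O(\eta|y||z|),\\
 \log\,(e^y,e^z)&=[y,z]+O\big(\eta^2|y||z|(|y|+|z|)\big).
\end{split}
\end{equation}

Let $v\in Y_j$, $j\le k$, be given by $x_1,\ldots,x_j$, and let $c=(e^{x_1},(e^{x_2},\ldots,e^{x_j})\cdots)$ be the iterated commutator. By induction on $j$, \eqref{bch} yields $\log c=\eta^{j-1}v+O(\eta^j)$. The $\eta^{1-j}$-th power of $c$ thus has logarithm $v+O(\eta)$. We now let the last variable move from $0$ to $x_j$ inside $\log T$. This produces a path $u\colon[0,1]\to\mf q$ with
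\begin{equation*}
 u(0)=0,\qquad|u(t)|\le2,\qquad u(1)=v+O(\eta).
\end{equation*}
Each $e^{u(t)}$ is a word in $T\cup T^{-1}$ whose length is bounded in terms of $k$ and $\eta$.

Choose a basis $v_1,\ldots,v_p$ of $\mf q$ in $Y_1\cup\cdots\cup Y_k$ whose determinant is, in modulus, at least half of the supremum over such bases. By Cramer's rule, the points of $Q$ have coordinates in $[-2,2]$. Let $u_i$ be the path associated to $v_i$ and set $R=6n^2+4$. For $t\in[-R,R]$, the element
\begin{equation*}
 \gamma_i(t)=e^{\lfloor t\rfloor u_i(1)}e^{u_i(t-\lfloor t\rfloor)}
\end{equation*}
depends continuously on $t$ and is a word of bounded length. By \eqref{bch},
\begin{equation*}
 \log\big(\gamma_1(t_1)\cdots\gamma_p(t_p)\big)=\sum_it_iv_i+\zeta(t),\qquad|\zeta(t)|\le3p+O(R^2\eta)\le3p+1 .
\end{equation*}
Given $y\in Q$, the map sending $t$ to the coordinates of $y-\zeta(t)$ is continuous from $[-R,R]^p$ to itself. At a fixed point, $e^y=\gamma_1(t_1)\cdots\gamma_p(t_p)$. Since $\co\log T\subset Q$, the lemma follows.
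\end{proof}

\subsection*{Conjugates of a connected set}

\begin{proof}[Proof of Proposition~\ref{p:conj}]
By the pigeonhole principle there is $p_0=p_0(n)$ such that $b=q^p\in U_{\delta_0/2}$ for some $1\le p\le p_0$. Set $X=S\cup\{b,b^{-1}\}$ and
\begin{equation*}
 T'=\big\{f(g,b)f^{-1}\colon f\in X^k,\ g\in S\big\},\qquad
 \Sigma=\bigcup_{|j|\le k+1}b^{-j}Sb^j .
\end{equation*}
Then $T'\subset U_{\delta_0}$. Moving $g$ to $1$ inside $S$ shows that $T'$ is path connected and contains $1$.

Writing $g_j=b^{-j}gb^j$, we have $b^{-j}(g,b)b^j=g_jg_{j-1}^{-1}$. Every $f\in X^k$ has the form $f'b^{-j}$ with $f'\in\Sigma^k$ and $|j|\le k$. Hence $T'\subset\Sigma^{2k+2}$. By Lemma~\ref{l:yam}, the set $D=\co\log T'$ satisfies $\exp D\subset\Sigma^{(2k+2)N_0}$. By Lemma~\ref{l:inv}, $\Ad_b^{-(k+2)}D\subset CD$, and we may take $C$ to be an integer. Therefore
\begin{equation*}
 g_{k+2}=b^{-(k+2)}(g,b)\,b^{k+2}\,g_{k+1}\in(\exp D)^C\,\Sigma\subset\Sigma^K
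\end{equation*}
for all $g\in S$, with $K=K(n)$. Let $N=p_0(2k+3)$. Conjugating by $q^{N-p(k+2)}$ maps $\Sigma$ into $T$ and gives $q^{-N}Sq^N\subset T^K$, which proves the claim.
\end{proof}

\section{Dissipation along invariant diffusions}
\label{s:4}

In this section $g_t$ is the diffusion \eqref{sde} on a connected Lie group $G$, and $H$ is a finite dimensional unitary representation of $G$ with norm $|\cdot|$. For $x\in H$ we set $x_t=g_t\cdot x$ and $P_tx=\bb Ex_t$, and we define the \emph{dissipation}
\begin{equation*}
 \mc E_t(x):=|x|^2-|P_tx|^2=\bb E|x_t-P_tx|^2 .
\end{equation*}
It is non-decreasing in $t$.

\subsection*{Typical trajectories}

We first show that the dissipation measures the width of the tube filled by the typical trajectories. Let $\epsilon_0=1/2000$.

\begin{lemma}\label{l:tube}
Fix $t>0$ and $x\in H$.
\begin{itemize}
\item[(i)] The curve $y_s=P_{t-s}^\dagger P_tx$, which ends at $y_t=P_tx$, satisfies
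\begin{equation*}
 \bb E\sup_{s\le t}|x_s-y_s|^4\le48\,\mc E_t(x)^2 .
\end{equation*}
\item[(ii)] If $\Gamma$ is a set of paths $[0,t]\to G$ of probability at least $1-\epsilon_0$, then
\begin{equation*}
 \mc E_t(x)^{1/2}\le\diam\{\gamma_t\cdot x\colon\gamma\in\Gamma\}.
\end{equation*}
\end{itemize}
\end{lemma}

\begin{proof}
Write $\mc E=\mc E_t(x)$ and $Z_s=|x|^2-\Re\langle x_s,y_s\rangle$. Then $Z$ is a martingale with $Z_0=\mc E$. Since $|y_s|\le|x|=|x_s|$, we have $|x_s-y_s|^2\le2Z_s$. The $X_j$ are skew-adjoint, so that
\begin{equation*}
 dZ_s=\sqrt2\sum_{j\ge1}\Re\langle x_s-y_s,X_jy_s\rangle\,dB_s^j,\qquad
 \frac d{ds}|y_s|^2=2\sum_{j\ge1}|X_jy_s|^2 .
\end{equation*}
The quadratic variation thus satisfies $d\langle Z\rangle_s\le2Z_s\,d|y_s|^2$. With $M=P_t^\dagger P_t$,
\begin{equation*}
 |y_t|^2-|y_0|^2=\langle x,(M-M^2)x\rangle\le\langle x,(\id-M)x\rangle=\mc E .
\end{equation*}
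Hence $\bb EZ_t^2\le3\mc E^2$, and (i) follows from Doob's inequality.

Let $\lambda$ be the diameter in (ii) and $x_t'$ an independent copy of $x_t$. By (i), $\bb E|x_t-x_t'|^4\le768\,\mc E^2$. The Cauchy-Schwarz inequality gives
\begin{equation*}
 2\mc E=\bb E|x_t-x_t'|^2\le\lambda^2+(2\epsilon_0\cdot768)^{1/2}\mc E\le\lambda^2+\mc E .\qedhere
\end{equation*}
\end{proof}

We only use sets $\Gamma$ of continuous paths that start at $1$ and stay in a common compact set. This restriction costs an arbitrarily small probability. Then
\begin{equation*}
 S(\Gamma):=\big\{\gamma_s^{-1}\gamma_s'\colon\gamma,\gamma'\in\Gamma,\ s\le t\big\}
\end{equation*}
is admissible. Lemma~\ref{l:tube} and Markov's inequality have the following consequence. For each $x$ and $t$ there is a set $\Gamma$ such that, with $C$ universal,
\begin{equation}\label{two}
 \sup_{g\in S(\Gamma)}|g\cdot x-x|\le C\,\mc E_t(x)^{1/2},\qquad
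 \sup_{g\in S(\Gamma)}|g\cdot y-y|\ge\mc E_t(y)^{1/2}.
\end{equation}
The second inequality holds for \emph{every} vector $y$ of \emph{every} finite dimensional unitary representation, although $\Gamma$ depends on $x$.

\subsection*{Comparison of different times}

For a reversible semigroup the next bound holds with $C=2$, by the spectral theorem. With a drift, $\mc E_t(x)$ may vanish to high order at $t=0$.

\begin{theorem}\label{t:diss}
Let $G=G_c\times\bb R^b$ be as in Section~\ref{s:2}, of dimension at most $d$. There is $C=C(d)$ such that $\mc E_{2t}(x)\le C\,\mc E_t(x)$ for all $X_j$, all $H$, all $x\in H$, and all $t>0$.
\end{theorem}

\begin{proof}
In this proof constants depend only on $d$. Let $N$ be as in Proposition~\ref{p:conj}. Set $s=t/N$, $\lambda=\mc E_t(x)^{1/2}$, and $z_j=P_{js}x$. Then $\sum_{j<N}\mc E_s(z_j)=\lambda^2$. We apply Lemma~\ref{l:tube}(i) on $[0,s]$ to each of $z_0,\ldots,z_{N-1}$. We obtain a single set $\Gamma$ of paths on $[0,s]$, of probability at least $1-\epsilon_0/(2N)$, such that for $0\le j<N$
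\begin{equation*}
 |\gamma_s\cdot z_j-z_{j+1}|\le C\lambda\quad(\gamma\in\Gamma),\qquad
 |g\cdot z_j-z_j|\le C\lambda\quad(g\in S:=S(\Gamma)).
\end{equation*}

Let $q$ be the endpoint of one path in $\Gamma$. The first bound gives $|q^j\cdot x-z_j|\le C\lambda$ for $j<N$. By the second, every element of $T=\bigcup_{j<N}q^{-j}Sq^j$ moves $x$ by at most $C\lambda$. The function $g\mapsto|g\cdot x-x|$ is subadditive, and Proposition~\ref{p:conj} gives $q^{-j}Tq^j\subset T^{K^j}$. Hence every element of $q^{-j}Sq^j$, $0\le j<2N$, moves $x$ by at most $C\lambda$.

The $2N$ paths $r\mapsto g_{js+r}g_{js}^{-1}$, $0\le j<2N$, have the law of $(g_r)_{r\le s}$. With probability at least $1-\epsilon_0$ they all belong to $\Gamma$. On this event their endpoints have the form $qf_j$ with $f_j\in S$, and
\begin{equation*}
 g_{2t}=qf_{2N-1}\cdots qf_0=q^{2N}f'_{2N-1}\cdots f'_0,\qquad f_j'=q^{-j}f_jq^j .
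\end{equation*}
Thus $|g_{2t}\cdot x-q^{2N}\cdot x|\le C\lambda$ on this event. We conclude by Lemma~\ref{l:tube}(ii) at time $2t$.
\end{proof}

\section{Convergence in trace distance}
\label{s:5}

We return to the setting of Section~\ref{s:2}, and apply Section~\ref{s:4} to $H=(\mc A,\|\cdot\|_2)$. By \eqref{bimod} and the definition of $\tau$, we have $\mc E_\tau(x)\ge(1-e^{-2})\|x-Ex\|_2^2$. Iterating Theorem~\ref{t:diss}, we find $c\in(0,1]$ and $\beta>0$, depending only on $d$, such that
\begin{equation}\label{short}
 \mc E_s(x)^{1/2}\ge c\,(s/\tau)^\beta\,\|x-Ex\|_2,\qquad0<s\le\tau,\quad x\in\mc A .
\end{equation}

\subsection*{Bounding the operator norm of an average}

The next lemma converts a Hilbert-Schmidt estimate into a bound on the operator norm. It plays the role that Schur's lemma has in \cite{BDP}.

\begin{lemma}\label{l:av}
Let $B\subset G_0$ be open and admissible, and let $v(r)$ be the Haar measure of $B^r$. Assume that $v(2r)\le Kv(r)$ for all integers $r\ge1$, and that for some $\theta\in(0,1]$
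\begin{equation}\label{kaz}
 \sup_{g\in B}\|g\cdot x-x\|_2\ge\theta\,\|x-Ex\|_2,\qquad x\in\mc A .
\end{equation}
Then there is $C=C(K)$ such that for every positive $a\in\mc A$
\begin{equation*}
 \Big\|\frac1{v(1)}\int_Bg\cdot a\,dg\Big\|\le C\,\theta^{-\log_2K}\,\|Ea\| .
\end{equation*}
\end{lemma}

\begin{proof}
Let $|g|$ be the word length with respect to $B$ and set $r=\lceil16\sqrt K/\theta\rceil$. Let $\varphi(g)=c_0\max\{2r-|g|,0\}$, with $c_0$ such that $\int\varphi^2=1$. Then $c_0^2r^2v(r)\le1$. Consequently $\varphi^2\le4/v(r)$, and for $f\in B$
\begin{equation*}
 \int|\varphi(g)-\varphi(f^{-1}g)|^2\,dg\le c_0^2\,v(2r)\le K/r^2\le(\theta/16)^2 .
\end{equation*}
The map $\Phi x=\int\varphi(g)^2\,g\cdot x\,dg$ satisfies $\Phi^\dagger=\Phi$ and $\Phi E=E\Phi=E$.

Let $\rho$ be a density matrix and $b=\Phi\rho$. The function $(b,b')\mapsto\tr(\sqrt b\sqrt{b'})$ is jointly concave \cite{Li} and homogeneous of degree one on pairs of positive operators. As $f\cdot b=\int\varphi(f^{-1}g)^2\,g\cdot\rho\,dg$, we get
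\begin{equation*}
 \tr\big(\sqrt b\;(f\cdot\sqrt b)\big)\ge\int\varphi(g)\varphi(f^{-1}g)\,dg .
\end{equation*}
Hence $\|f\cdot\sqrt b-\sqrt b\|_2\le\theta/16$ for $f\in B$. By \eqref{kaz}, $w=E\sqrt b$ satisfies $\|\sqrt b-w\|_2\le1/16$, so that $\|b-w^2\|_1\le1/8$. Since $w^2\in\mc N$, we obtain $\|(\Phi-E)\rho\|_1=\|b-Eb\|_1\le1/4$. By duality,
\begin{equation*}
 \|(\Phi-E)x\|\le\tfrac14\|x\|\qquad\text{for self-adjoint }x .
\end{equation*}
In particular, $\|\Phi^ja\|\le\|Ea\|+4^{1-j}\|\Phi a\|$ for $a\ge0$ and $j\ge2$.

The map $\Phi^j$ is an average over elements of $B^{2rj}$. By positivity and unimodularity,
\begin{equation}\label{dom}
 \frac{v(r)}4\,\Phi a\le\int_{B^{2r}}g\cdot a\,dg\le\int_{B^{2r(j+1)}}g\cdot\Phi^ja\,dg .
\end{equation}
Taking norms and using the assumption on $v$,
\begin{equation*}
 \|\Phi a\|\le4K(2j+2)^{\log_2K}\big(\|Ea\|+4^{1-j}\|\Phi a\|\big).
\end{equation*}
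For $j=j(K)$ large the last term can be absorbed, and $\|\Phi a\|\le C\|Ea\|$. Finally, \eqref{dom} with $j=1$ gives $\|\int_Bg\cdot a\,dg\|\le v(4r)\|\Phi a\|$, and $v(4r)\le K(4r)^{\log_2K}v(1)$.
\end{proof}

\subsection*{An operator valued Nash inequality}

We now adapt the classical derivation of Nash inequalities from volume growth, see e.g.\ \cite{VSC}. The averaging set depends here on the element to be estimated.

\begin{proposition}\label{p:nash}
There exist $C,\nu\ge1$, depending only on $d$, such that for $a\ge0$, $w\in\mc N$, and $0<s\le\tau$,
\begin{equation}\label{nash}
 \|aw\|_2^2\le C\,\mc E_s(aw)+C\,(\tau/s)^\nu\,\|Ea\|^2\,\|w\|_2^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $x=aw$ and let $\Gamma$ satisfy \eqref{two} for $x$ at time $s$. After discarding a null set of paths, $S(\Gamma)\subset G_0$. Fix $\eta>0$ and an open admissible $O\subset G_0$ whose elements move $x$ by at most $\eta$. Then $S=O\,S(\Gamma)\,O$ is admissible and open in $G_0$.

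Let $N,K$ be as in Proposition~\ref{p:cover} and set $B=S^N$. That proposition, applied to $S^r$, gives $v(2r)\le Kv(r)$. By the second inequality in \eqref{two} and by \eqref{short}, condition \eqref{kaz} holds with $\theta=c(s/\tau)^\beta$. Let $\Psi$ be the average over $B$. Since $\Psi x=(\Psi a)w$, the first inequality in \eqref{two} yields
\begin{equation*}
 \|x\|_2\le\|x-\Psi x\|_2+\|(\Psi a)w\|_2\le N\big(C\mc E_s(x)^{1/2}+2\eta\big)+\|\Psi a\|\,\|w\|_2 .
\end{equation*}
We bound $\|\Psi a\|$ by Lemma~\ref{l:av} and let $\eta\to0$.
\end{proof}

\subsection*{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Constants depend only on $d$. As everything applies equally to $P_t\otimes\id$, it is enough to prove the bounds with the operator norm in place of $\|\cdot\|_{\mathrm{cb}}$, and with positivity in place of complete positivity.

Let $a\ge0$ with $\|Ea\|\le1$, and let $w\in\mc N$ with $\|w\|_2=1$. Set $u(t)=\|P_t(aw)\|_2^2$. By \eqref{bimod}, $P_t(aw)=P_t(a)\alpha_t(w)$ and $\|EP_ta\|\le1$. Thus \eqref{nash} gives
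\begin{equation*}
 u(t+s)\le(1-1/C)\,u(t)+(\tau/s)^\nu,\qquad t\ge0,\quad0<s\le\tau .
\end{equation*}
Choose $\xi\in(0,1)$ with $(1-1/C)\xi^{-\nu}<1$, and use this bound between the times $\xi^{j+1}t$ and $\xi^jt$, $j\ge0$. Since $u$ is bounded, for $t\le\tau$ we get
\begin{equation*}
 u(t)\le\sum_{j\ge0}(1-1/C)^j\Big(\frac\tau{(1-\xi)\xi^jt}\Big)^\nu .
\end{equation*}
Therefore, for all $a\ge0$, $w\in\mc N$, and $0<t\le\tau$,
\begin{equation}\label{12}
 \|P_t(a)\,w\|_2\le C\,(\tau/t)^{\nu/2}\,\|Ea\|\,\|w\|_2 .
\end{equation}
The semigroup $P_t^\dagger$ is obtained by replacing $h$ with $-h$. It has the same $\mf g$, $\mc N$, and $\tau$, so it also satisfies \eqref{12}.

Let $\rho$ be a faithful state. Write $\rho=(E\rho)^{1/2}b\,(E\rho)^{1/2}$, so that $b\ge0$ and $Eb=\ind$. Then $P_t^\dagger\rho=wP_t^\dagger(b)w$, where $w=\alpha_{-t}((E\rho)^{1/2})$ has $\|w\|_2=1$. Hence, for $a\ge0$,
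\begin{equation*}
 \rho(P_{2t}a)=\tr\big(P_t^\dagger(b)\,w\,P_t(a)\,w\big)\le C\,(\tau/t)^\nu\,\|Ea\| .
\end{equation*}
Thus $\|P_ta\|\le C(\tau/t)^\nu\|Ea\|$ for $t\le\tau$. For $a>0$ we apply this to $(Ea)^{-1/2}a(Ea)^{-1/2}$. By \eqref{bimod} we obtain \eqref{m2}.

Next let $x\in\mc A$ and $y=P_t(\id-E)x$. For $w\in\mc N$ we have $yw=P_t(\id-E)(x\,\alpha_{-t}(w))$. The Kadison-Schwarz inequality and \eqref{m2} give
\begin{equation*}
 \|P_\tau y\|^2\le\|P_\tau(y^*y)\|\le C\|E(y^*y)\|
 =C\sup_{w\in\mc N,\ \|w\|_2=1}\|yw\|_2^2\le C\,\vartheta(t)^2\|x\|^2 .
\end{equation*}
This is the second bound in \eqref{m1}. The first follows from $\vartheta(t)\le e^{1-t/\tau}$ and from the trivial bound $2$ for $t\le\tau$.

Finally, if $a\ge0$, $Ea=\ind$, and $t\ge\tau$, then \eqref{m1} and \eqref{m2} give
\begin{equation*}
 \|P_ta-\ind\|=\|P_{t-\tau}(\id-E)P_\tau a\|\le Ce^{-t/\tau}.
\end{equation*}
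Normalizing a general $a>0$ as above, we obtain \eqref{m3}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
The upper bound in \eqref{mix} follows from \eqref{m1}. Let $x$ be a self-adjoint eigenvector of $P_t^\dagger P_t(\id-E)$ with eigenvalue $\vartheta(t)^2$ and $\|x\|=1$. Then
\begin{equation*}
 \vartheta(t)^2\le\|P_t(\id-E)x\|\le2\sup_\rho\dtr(\rho P_t,\rho P_tE).
\end{equation*}
Since $2e^2<15$, this gives the lower bound.

Let $\epsilon=Ae^{-t/\tau}$. If $\epsilon\ge1$, then \eqref{ent} follows from the monotonicity of the relative entropy. Otherwise $t\ge\tau$, and by \eqref{m3} we can write $P_t=(1-\epsilon)P_tE+\epsilon\Psi$ with $\Psi$ unital and completely positive. Note that $E\Psi=P_tE$. By convexity and monotonicity,
\begin{equation*}
 \Ent(\rho P_t|\rho P_tE)\le\epsilon\Ent(\rho\Psi|\rho E\Psi)\le\epsilon\Ent(\rho|\rho E).
\end{equation*}

For \eqref{mlsi} we use \cite[Thm.1.1]{GJLL}: if a QMS is reversible with respect to the trace and $0.9E\lecp P_T\lecp1.1E$, then $\Ent(\rho P_t|\rho E)\le e^{-t/T}\Ent(\rho|\rho E)$. By \eqref{m3} we can take $T=\tau\log(10A)$.
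\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
Here $G$ is the group in the statement, embedded in some $\mathrm U(n)$, and constants depend only on $G$. We claim that there exist $W$ and $M$ such that $S^M=G$ for every admissible $S\subset G$ with
\begin{equation}\label{kw}
 \sup_{g\in S}|g\cdot y-y|\ge\tfrac12|y|,\qquad y\in W .
\end{equation}

Suppose not. Enumerate the non-trivial irreducible representations, and let $W_r$ be the sum of the first $r$. There are admissible sets $S_r$ satisfying \eqref{kw} on $W_r$ with $S_r^r\ne G$. Along a subsequence their closures converge, in the Hausdorff distance, to a set $S_\infty$. This set fixes no non-zero vector in any non-trivial irreducible representation. By the Peter-Weyl theorem it generates a dense subgroup.

As $G$ is semisimple, the vectors $\Ad_gy-y$ span $\Lie(G)$. We can thus find $j$ and finitely many $g_i,b_i\in S_\infty^j$, with $b_i$ as close to $1$ as we wish, such that the vectors $\log\,(g_i,b_i)$ form a basis of $\Lie(G)$. Approximate $g_i,b_i$ by elements of $S_r^j$, and apply Lemma~\ref{l:yam} to
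\begin{equation*}
 \big\{(g,b)\colon g\in S_r^j,\ b\in S_r^j\cap U_{\delta_0/2}\big\}.
\end{equation*}
For large $r$ in the subsequence, $S_r^{4jN_0}$ then contains a fixed neighborhood of $1$ in $G$. Hence $S_r^r=G$ for such $r$ large enough. This contradiction proves the claim.

If a contraction $F$ on a space of dimension $p$ has spectral radius $\varrho$, then $\|F^p\|\le(1+\varrho)^p-1$ by the Cayley-Hamilton theorem. Hence $P_s$ has norm at most $1/2$ on $W$ for $s=C/\gamma$. Given $x\in\End(V)$, let $\Gamma$ satisfy \eqref{two} at time $s$. Then $S(\Gamma)$ satisfies \eqref{kw}, so every element of $G=S(\Gamma)^M$ moves $x$ by at most $C\mc E_s(x)^{1/2}$. Averaging,
\begin{equation*}
 \Big\|x-\int_Gg\cdot x\,dg\Big\|_2^2\le C\,\mc E_s(x).
\end{equation*}
Since $\mc E_s$ vanishes on $\mc N$, this shows that $E$ is the average over $G$. It also gives $\vartheta(s)^2\le1-1/C$, whence $\tau\le C/\gamma$. For $V=\bb C\oplus W$ the representation $W$ occurs in $\End(V)$, so $\vartheta(t)\ge e^{-\gamma t}$. This proves (i).

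For $t\ge C/\gamma$, the bound \eqref{m3} now reads $(1-\epsilon)E\lecp P_t\lecp(1+\epsilon)E$, with $\epsilon=Ae^{-\gamma t/C}$ independent of $V$. In terms of Choi matrices, this says that
\begin{equation*}
 (1-\epsilon)\int_G|\phi|^2\,dg\le\bb E|\phi(g_t)|^2\le(1+\epsilon)\int_G|\phi|^2\,dg
\end{equation*}
for every linear combination $\phi$ of matrix coefficients of $V$. As $V$ varies, the functions $|\phi|^2$ are dense in the non-negative continuous functions on $G$. This proves (ii).
\end{proof}

\appendix

\section{Covering the powers of a connected set}
\label{app}

We prove Proposition~\ref{p:cover}. By Lemma~\ref{l:yam}, the small commutators fill a convex set $D$. We show that modulo $D$ the group law is abelian, and then argue as in a vector space.

Let $\delta=\min\{\delta_0/2,1/32\}$ and $\epsilon=\delta/4$. Let $l$ be the largest cardinality of a subset of $\mathrm U(n)$ with mutual distances greater than $\epsilon$. Set
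\begin{gather*}
 p=l^2+n^2,\qquad N_1=(2k+6)N_0,\qquad N_2=p(2p+2),\\
 N=N_1+2N_2,\qquad m=4N .
\end{gather*}
These numbers depend only on $n$.

A \emph{chain} is a finite sequence in $\mathrm U(n)$ whose consecutive points are at distance at most $\epsilon$. In a shortest subchain with the same endpoints, non-consecutive points are at distance greater than $\epsilon$. Such a subchain therefore has at most $2l$ steps. In particular, $S_*:=S^2\cap U_\delta$ satisfies $S\subset S_*^{2l}$.

\subsection*{Commutativity modulo a convex set}

Let
\begin{equation*}
 T=\big\{f(g,b)f^{-1}\colon f\in S^k,\ g\in S,\ b\in S_*\big\},\qquad D=\co\log T .
\end{equation*}
The set $T\subset S^{2k+6}\cap U_{2\delta}$ is path connected and contains $1$. By Lemma~\ref{l:yam},
\begin{equation}\label{expD}
 \exp D\subset S^{N_1}.
\end{equation}
We write $x\equiv y$ if $x-y\in CD$, and we call an operator $M$ on $\mf u$ \emph{tame} if $MD\subset CD$. As always, $C$ depends only on $n$. By Lemma~\ref{l:inv}, $\Ad_g$ is tame for $g\in S^{2m}$.

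Let $\psi$ be a fixed real power series converging in the unit disk. If $g\in U_{1/4}$, then $M=\Ad_g-\id$ has norm at most $1/2$. Cauchy's formula and the Cayley-Hamilton theorem give
\begin{equation}\label{calc}
 \psi(M)=\psi(0)\,\id+\sum_{i=1}^{n^2}c_iM^i,\qquad|c_i|\le C .
\end{equation}
With $\psi(z)=\log(1+z)$, we see that $\ad_{\log g}$ is tame for $g\in S^{2m}\cap U_{1/4}$. In particular $[D,D]\subset CD$.

\begin{lemma}\label{l:bch}
Let $x\in\mf u$ with $\|x\|\le1/8$ and $\ad_x$ tame.
\begin{itemize}
\item[(i)] If $\|y\|\le1/8$, $\ad_y$ is tame, and $[x,y]\equiv0$, then $\log(e^xe^y)\equiv x+y$.
\item[(ii)] There is $c=c(n)>0$ such that $e^{-x}e^{x+w}\in\exp D$ for $w\in cD$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M_t=\Ad_{e^xe^{ty}}-\id$ and $\psi(z)=(1+z)z^{-1}\log(1+z)$. The integral form of the Baker-Campbell-Hausdorff formula reads $\log(e^xe^y)=x+\int_0^1\psi(M_t)y\,dt$. The operator $M_t$ is tame and $M_ty=(e^{\ad_x}-\id)y\equiv0$. Thus (i) follows from \eqref{calc}.

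The path $g(t)=e^{-x}e^{x+tw}$, $t\in[0,1]$, has logarithmic derivative
\begin{equation*}
 \zeta(t)=g(t)^{-1}g'(t)=\int_0^1e^{-s\ad_{x+tw}}w\,ds\in CcD .
\end{equation*}
Consider the equation $u'=\frac{\ad_u}{1-e^{-\ad_u}}\zeta$, $u(0)=0$, in the span of $D$. Since $[D,D]\subset CD$, for $c$ small its solution stays in $D$ up to time $1$. As $e^{u(t)}=g(t)$, we get (ii).
\end{proof}

For $g,g'\in S^m$ at distance at most $\delta$, set $\lambda(g,g')=\log(g^{-1}g')$. The next proof is modeled on Chevalley's proof that a linear Lie algebra and its algebraic hull have the same derived algebra.

\begin{lemma}\label{l:coc}
If $g,g',g''\in S^m$ have mutual distances at most $\delta$, then
\begin{equation*}
 \lambda(g,g')+\lambda(g',g'')\equiv\lambda(g,g'').
\end{equation*}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:bch}(i), it is enough to show that $[\log b'',\log b']\equiv0$ for $b',b''\in S^{2m}\cap U_\delta$. Let $b\in S_*$. For $g\in S$ we have $gbg^{-1}=(g,b)b$ and $\log\,(g,b)\in D$. Hence $\Ad_g\log b\equiv\log b$ by Lemma~\ref{l:bch}(i). By tameness this extends to $g\in S^{2m}$, and then \eqref{calc} gives $[\log b',\log b]\equiv0$.

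It follows that $\Ad_b\log b'\equiv\log b'$ for $b\in S_*$. Since $S^{2m}\subset S_*^{4ml}$, we get $\Ad_g\log b'\equiv\log b'$ for all $g\in S^{2m}$. Taking $g=b''$ and using \eqref{calc} again concludes the proof.
\end{proof}

\subsection*{An almost additive function of chains}

Fix a maximal subset of $S^m$ that contains $1$ and has mutual distances greater than $\epsilon$. Its elements, at most $l$ in number, are called vertices. To each $g\in S^m$ we assign a vertex $\bar g$ at distance at most $\epsilon$, with $\bar1=1$, and we set $r(g)=\lambda(\bar g,g)$.

An edge is an ordered pair $\langle x,x'\rangle$ of vertices, possibly equal, at distance at most $\delta$. Let $Z$ be the real vector space having the edges as a basis, with the $\ell^1$ norm, and extend $\lambda$ linearly to $Z$. Let $Z_0$ be the span of the triangles $\langle x,x'\rangle+\langle x',x''\rangle-\langle x,x''\rangle$, where all three terms are edges. It contains $\langle x,x\rangle$ and $\langle x,x'\rangle+\langle x',x\rangle$. The space $\mc W=(Z/Z_0)\oplus\mf u$ has dimension at most $p$. Denoting by $[z]$ the class of $z\in Z$, set
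\begin{equation*}
 \Omega=\co\Big(\big\{([e],-\lambda(e))\colon e\text{ an edge}\big\}\cup(\{0\}\times D)\Big)\subset\mc W .
\end{equation*}
We write $y\approx y'$ if $y-y'\in C\Omega$. For a chain $\gamma=(g_0,\ldots,g_s)$ in $S^m$ let
\begin{equation*}
 F(\gamma)=\Big(\sum_{i=1}^s[\langle\bar g_{i-1},\bar g_i\rangle],\ r(g_s)-r(g_0)\Big)\in\mc W .
\end{equation*}
This function is additive under concatenation and changes sign under reversal.

\begin{lemma}\label{l:F}
The function $F$ has the following properties.
\begin{itemize}
\item[(i)] For a chain with one step, $F(g,g')\approx(0,\lambda(g,g'))$.
\item[(ii)] If $f\in S^{2N}$ and $\gamma$ is a chain in $S^{2N}$, then $F(f\gamma)\approx F(\gamma)$.
\item[(iii)] There is $\theta=\theta(n)>0$ with the following property. If $\gamma,\gamma'$ are chains in $S^m$ from $1$ to $g,g'$ and $F(\gamma)-F(\gamma')\in\theta\Omega$, then $g^{-1}g'\in S^{N_1}$.
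\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:coc}, $\lambda(g,g')\equiv-r(g)+\lambda(\bar g,\bar g')+r(g')$. This gives (i).

For (ii), suppose first that $\gamma$ is closed. Let $f,f'\in S^{2N}$ be at distance at most $\epsilon$. The vertices assigned to $fg_{i-1}$, $fg_i$, $f'g_i$, $f'g_{i-1}$ have mutual distances at most $4\epsilon=\delta$. The boundary of this square thus lies in $Z_0$. Summing over $i$ gives $F(f\gamma)=F(f'\gamma)$. Since $S^{2N}$ is connected, $F(f\gamma)=F(\gamma)$. For general $\gamma$, let $\gamma'$ be a subchain with the same endpoints and at most $2l$ steps. By the closed case, $F(f\gamma)-F(\gamma)=F(f\gamma')-F(\gamma')$. This is $\approx0$ by (i) and the left invariance of $\lambda$.

For (iii), write $F(\gamma)-F(\gamma')=([z],w-\lambda(z))$ with $\|z\|_{\ell^1}\le\theta$ and $w\in\theta D$. Up to relabeling the vertices there are only finitely many pairs $(Z,Z_0)$, and $Z_0$ is a rational subspace. Hence, for $\theta$ small, an integer vector at distance at most $\theta$ from $Z_0$ lies in $Z_0$. The first components of $F(\gamma)$ and $F(\gamma')$ therefore agree, and $z\in Z_0$. The boundary map on $Z$ vanishes on $Z_0$, so $\bar g=\bar g'$.

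By the same finiteness, $z$ is a combination of triangles with coefficients $O(\theta)$. Lemma~\ref{l:coc} gives $r(g)-r(g')=w-\lambda(z)\in C\theta D$. For $\theta$ small, Lemma~\ref{l:bch}(ii) and \eqref{expD} yield $g^{-1}g'=e^{-r(g)}e^{r(g')}\in S^{N_1}$.
\end{proof}

Let $\gamma,\gamma'$ be chains starting at $1$, and let $g$ be the endpoint of $\gamma$. Their product $\gamma*\gamma'$ is $\gamma$ followed by $g\gamma'$. The inverse of $\gamma$ is its reversal translated by $g^{-1}$. By Lemma~\ref{l:F}(ii), for chains in $S^{2N}$ the function $F$ is additive under products and odd under inversion, up to $\approx$.

\subsection*{The covering argument}

\begin{proof}[Proof of Proposition~\ref{p:cover}]
Let $g_1,\ldots,g_J\in S^{2N}$ satisfy $g_i^{-1}g_j\notin S^N$ for $i\ne j$. It suffices to show that $J\le C$, since a maximal such family gives the covering. Write each $g_i$ as a product of $2N$ elements of $S$, and join $1$ to each factor by a path $\omega\colon[0,1]\to S$.

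Subdivide each of these finitely many paths into pieces of diameter at most $\epsilon$. Let $\omega_t$ be the chain formed by the subdivision points up to time $t$, followed by $\omega(t)$. There is a continuous curve $\phi_\omega\colon[0,1]\to\mc W$ with
\begin{equation*}
 \phi_\omega(0)=0,\qquad\phi_\omega(t)\approx F(\omega_t).
\end{equation*}
Indeed, on a piece $[t',t'']$ we take $F(\omega_{t'})+(0,\lambda(\omega(t'),\omega(t)))$, plus the linear correction that vanishes at $t'$ and makes the value at $t''$ equal to $F(\omega_{t''})$. The correction lies in $C\Omega$ by Lemma~\ref{l:F}(i). Let $\Lambda=\co\{\phi_\omega(t)\}_{\omega,t}$. Taking products, we get chains $\gamma_i$ in $S^{2N}$ from $1$ to $g_i$ with
\begin{equation}\label{Fi}
 F(\gamma_i)\in2N\Lambda+C\Omega .
\end{equation}

We claim that for each $y\in\Lambda$ there is a chain $\gamma'$ in $S^{N_2+1}$, from $1$ to a point of $S^{N_2}$, with $F(\gamma')\approx y$. Among the bases of the span of $\Lambda$ of the form $v_i=\phi_{\omega_i}(t_i)$, choose one with determinant of maximal modulus. The points of $\Lambda$ then have coordinates in $[-1,1]$. The continuous curve
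\begin{equation*}
 \psi_i(s)=\lfloor s\rfloor v_i+\phi_{\omega_i}\big((s-\lfloor s\rfloor)t_i\big)
\end{equation*}
differs from $sv_i$ by at most $2$ in each coordinate. By Brouwer's theorem, as in Lemma~\ref{l:yam}, $y=\sum_i\psi_i(s_i)$ for some $|s_i|\le2p+1$. Thus $y$ is a signed sum of at most $N_2$ values $\phi_\omega(t)$. The product of the corresponding chains $\omega_t$ and of their inverses proves the claim.

In a normed space of dimension at most $p$, a ball of radius $R$ is covered by $(4R+1)^p$ sets of diameter at most $1$. We apply this to the norm with unit ball $\Lambda+\Omega$. By \eqref{Fi}, there are a set $I$ of at least $J/C$ indices and $i_0\in I$ such that $F(\gamma_{i_0})-F(\gamma_i)\in\Lambda+\Omega$ for $i\in I$. By the claim there are chains $\gamma_i'$, ending at points $f_i\in S^{N_2}$, with
\begin{equation*}
 F(\gamma_i*\gamma_i')\approx F(\gamma_{i_0}),\qquad i\in I .
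\end{equation*}
We now use the norm with unit ball $\theta\Omega$. If $|I|$ exceeds a constant depending only on $n$, two of these vectors, with indices $i\ne j$, differ by an element of $\theta\Omega$. By Lemma~\ref{l:F}(iii), $(g_if_i)^{-1}g_jf_j\in S^{N_1}$. Then $g_i^{-1}g_j\in S^{N_1+2N_2}=S^N$, which is excluded. Hence $J\le C$.
\end{proof}

\end{document}
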